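\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Topos}{\mathbf{Topos}}
\newcommand{\Lex}{\mathbf{Lex}}
\newcommand{\Gl}{\operatorname{Gl}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\colim}{\operatorname*{colim}}
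\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title{The uniqueness of the hyperconnected-localic factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the hyperconnected-localic factorization is the only non-trivial pullback-stable factorization system on Grothendieck toposes and, more generally, that the localic reflection is the only non-trivial reflection of relative toposes which commutes with change of base. If one only asks for compatibility with slicing and with restriction to unions of an open and a closed subtopos, exactly one further non-degenerate system appears, namely the surjection-inclusion factorization. We also show that every hyperconnected morphism is a pushout of a pullback of a single morphism, from the topos of graphs to the Sierpi\'nski topos. From this we deduce a dichotomy for all functorial factorizations which commute with change of base.
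\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we determine the reflections of relative toposes which are compatible with change of base.

Recall that a relative topos is a geometric morphism $f:\cF\to\cE$, regarded as a topos over the base $\cE$. It has an associated internal locale $L_f:A\mapsto\Sub_{\cF}(f^*A)$, and Caramello \cite[Theorem 7.1]{Caramello} describes the hyperconnected-localic factorization of $f$ as the passage to the existential topos of $L_f$. This factorization is stable under arbitrary pullbacks \cite{JohnstoneI,JT}, so it can be used freely in arguments where the base varies. Many other factorizations of geometric morphisms have been found (see for instance \cite{JohnstoneII,CO,Henry}), and their behaviour under base change has been examined case by case. It is natural to ask which other stable factorizations exist, and hence which other classes of relative toposes could play the part of internal locales. We shall prove that there are none.

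\begin{mainthm}
Let $(\sL,\sR)$ be an orthogonal factorization system on the $2$-category of Grothendieck toposes, neither of whose classes consists only of equivalences.
\begin{enumerate}[(i)]
\item If $\sL$ is stable under pullback, then $(\sL,\sR)$ is the hyperconnected-localic system.
\item Suppose only that $\sL$ is stable under slicing and under restriction to unions of an open and a closed subtopos, and that it does not contain the morphism from the degenerate topos to $\Set$. Then $(\sL,\sR)$ is either the hyperconnected-localic system or the surjection-inclusion system.
\end{enumerate}
\end{mainthm}

This is Corollary \ref{cor:systems} below. No smallness or generation hypothesis is imposed on the system.

The proof starts from an elementary fact. The category $\{0<1<2\}$ is a pushout of two arrows, and this pushout is not preserved by restriction to $\{0<2\}$. In section \ref{sec:transformations} we use pushouts followed by such restrictions to attach, to a class of geometric morphisms, a class of natural transformations between left exact functors which is closed under composition with arbitrary accessible left exact functors on either side. These closure properties will leave only three possibilities: the isomorphisms, the monomorphisms, and all transformations.

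In section \ref{sec:generic} we show that every hyperconnected morphism is a pushout of a pullback of one morphism between toposes of presheaves on finite categories. The classification of left classes is established in section \ref{sec:saturated}. In section \ref{sec:reflections} we extend it to reflections which need not come from factorization systems. Lastly, in section \ref{sec:functorial}, we drop the universal property altogether. For any functorial factorization commuting with base change, the first factor is either always localic or always factors through the localic reflection.

Our main tool is the glueing construction of Artin and Wraith \cite{SGA4,Wraith}. Its relation to the composition of left exact functors was studied by Rosebrugh and Wood \cite{RW} and by Niefield \cite{Niefield1,Niefield2}. The example $\{0<2\}\subseteq\{0<1<2\}$ belongs to the theory of exponentiable functors of Giraud and Conduch\'e \cite{Giraud,Conduche}. The notions of stable saturated class and of relative reflection are modelled on the acyclic classes of \cite{ABFJ} and the reflective subfibrations of \cite{RSS}. Those works study them inside a higher topos, whereas we study them in the $2$-category of toposes, for which we know of no earlier classification.

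\section{Preliminaries}\label{sec:preliminaries}

\subsection*{Terminology}

We work in classical set theory with choice, and `topos' means `Grothendieck topos'. We shall denote by $\Topos$ the $2$-category of toposes, geometric morphisms and \emph{invertible} geometric transformations. Limits, colimits, slices, functors and commutative diagrams are understood in the bicategorical sense. The groupoid of morphisms $\cX\to\cY$ over $\cE$ will be denoted by $\Map_{\cE}(\cX,\cY)$, the degenerate topos by $\zero$, and the global sections functor by $\Gamma$. In any topos, $2$ is the object $1+1$, with global elements $0$ and $1$. The counit $f^*f_*\to 1$ of a geometric morphism $f$ will be denoted by $\varepsilon_f$.

We shall use the following standard facts.
\begin{enumerate}[(a)]
\item $\Topos$ has pullbacks \cite[B3.3]{Elephant} and small colimits. The underlying category of a colimit is the limit of the underlying categories along the inverse image functors \cite[\S2]{Moerdijk}.
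\item A morphism $f$ is a surjection if and only if every monomorphism inverted by $f^*$ is invertible, and then $f^*$ is comonadic. It is an inclusion if and only if $\varepsilon_f$ is invertible \cite[A4.2]{Elephant}.
\item A morphism $f$ is hyperconnected if and only if it is a surjection and $\varepsilon_f$ is monic. It is then connected, that is, $f^*$ is full and faithful. If a composite $gf$ is localic then so is $f$ \cite[A4.6]{Elephant}.
\item A subtopos is determined by its dense monomorphisms, which are those inverted by its associated sheaf functor. A morphism $g$ factors through the subtopos if and only if $g^*$ inverts them. A monomorphism is dense for the union of two subtoposes if and only if it is dense for both \cite[A4.3--A4.5]{Elephant}.
\end{enumerate}

\subsection{Saturated classes and factorization systems}

A morphism $l:\cX\to\cY$ is \emph{left orthogonal} to $r:\cF\to\cE$ if, for every morphism $\cY\to\cE$, the functor $\Map_{\cE}(\cY,\cF)\to\Map_{\cE}(\cX,\cF)$ is an equivalence. A \emph{factorization system} is a pair of classes with $\sL={}^{\perp}\sR$ and $\sR=\sL^{\perp}$ such that every morphism is a morphism in $\sL$ followed by one in $\sR$. A factorization system whose orthogonality extends to non-invertible $2$-cells is in particular one in this sense.

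Surjections and inclusions form a factorization system. So do hyperconnected and localic morphisms, and both of these last two classes are stable under pullback (see \cite{JohnstoneI} and \cite[A4.2, A4.6, C2.4]{Elephant}).

\begin{defn}
A class of geometric morphisms is \emph{saturated} if it contains the equivalences and is closed under composition and under small colimits in the $2$-category of arrows of $\Topos$.
\end{defn}

Every class of the form ${}^{\perp}\sR$ is saturated. A saturated class $\sL$ is closed under pushout along arbitrary morphisms. It also satisfies \emph{cancellation}: if $f$ and $gf$ lie in $\sL$ then so does $g$. Indeed, $g$ is the pushout of the span of arrows $gf\leftarrow f\to 1$.

\subsection{Simple inclusions}

\begin{defn}
Let $P_0\leq P_1$ be subterminal objects of a topos $\cE$. We denote by $\cE[P_0=P_1]$ the union of the open subtopos determined by $P_0$ and the closed complement of $P_1$. Inclusions of this form will be called \emph{simple}.
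\end{defn}

Open inclusions ($P_1=1$) and closed inclusions ($P_0=0$) are simple. A subobject $A\rightarrowtail B$ is dense for $\cE[P_0=P_1]$ if and only if
\begin{equation}\label{eq:dense}
B\times P_0\leq A\qquad\text{and}\qquad A\vee(B\times P_1)=B .
\end{equation}
In particular $P_0\rightarrowtail P_1$ is dense, and an inverse image functor which inverts it inverts all the dense monomorphisms. So $g$ factors through $\cE[P_0=P_1]$ if and only if $g^*P_0=g^*P_1$. It follows that the pullback of $\cE[P_0=P_1]$ along $f:\cF\to\cE$ is $\cF[f^*P_0=f^*P_1]$.

\begin{defn}
A class of geometric morphisms is \emph{locally stable} if it is stable under pullback along simple inclusions and along \'etale morphisms $\cE/A\to\cE$.
\end{defn}

\begin{ex}\label{ex:surjections}
The class of surjections is locally stable. This is clear for \'etale morphisms. For simple inclusions it holds because the inverse image of a surjection reflects the conditions \eqref{eq:dense}.
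\end{ex}

Given a monomorphism $m:A\rightarrowtail B$ in $\cE$, we shall denote by $\cZ(m)$ the closed complement of $A$ in $\cE/B$. It is degenerate if and only if $m$ is invertible. The morphism $\cZ(m)\to\cE$ is a simple inclusion followed by an \'etale morphism, and its pullback along $f:\cF\to\cE$ is $\cZ(f^*m)$.

\subsection{Artin glueing}

Given toposes $\cU$ and $\cC$, let $\Lex(\cU,\cC)$ be the category of accessible left exact functors $\cU\to\cC$. It has small limits, computed pointwise. Such functors are closed under composition. They include inverse images, right adjoints and the representable functors $h^A=\Hom(A,-)$. We call a transformation \emph{monic} if all its components are.

For $\Phi\in\Lex(\cU,\cC)$, the \emph{glueing} $\Gl(\Phi)$ is the category of triples $(C,U,t:C\to\Phi U)$. It is a topos, in which colimits and finite limits are computed separately on $C$ and on $U$. The subterminal object $(0,1)$ determines the open subtopos $\cU$, with closed complement $\cC$. Conversely, every topos with a chosen subterminal object arises in this way \cite[Expos\'e IV, 9.5]{SGA4}.

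A transformation $\alpha:\Phi\to\Psi$ induces a geometric morphism
\[
\Gl(\alpha):\Gl(\Psi)\to\Gl(\Phi),\qquad \Gl(\alpha)^*(C,U,t)=(C,U,\alpha_U\circ t).
\]
The glueing of the terminal functor $1$ is the coproduct $\cC+\cU$. An arrow $C\to\lim_i\Phi_iU$ is a compatible family of arrows $C\to\Phi_iU$. Hence $\Gl$ \emph{sends limits in $\Lex(\cU,\cC)$ to colimits of toposes under $\cC+\cU$}. In particular, it sends pullback squares to pushout squares.

Let $I$ be the identity functor of $\Set$, and let $\delta:I\to I\times I=h^2$ be the diagonal. We put
\[
\bS=\Gl(I),\qquad \bG=\Gl(h^2),\qquad \theta=\Gl(\delta):\bG\to\bS .
\]
Thus $\bS$ is the Sierpi\'nski topos, which classifies subterminal objects, and $\bG$ is the topos of directed graphs. The functor $\theta^*$ identifies $\bS$ with the full subcategory of graphs all of whose edges are loops. Its counit is the inclusion of the subgraph of loops, so $\theta$ is hyperconnected.

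The toposes over $\bS$ are precisely the glueings. The morphisms between them have the following well-known description (cf.\ \cite{Niefield1}).

\begin{lemma}\label{lem:morphisms}
Let $\Psi\in\Lex(\cU,\cC)$ and $\Phi\in\Lex(\cU',\cC')$. Then $\Map_{\bS}(\Gl(\Psi),\Gl(\Phi))$ is equivalent to the groupoid of triples
\[
(u:\cU\to\cU',\quad c:\cC\to\cC',\quad \beta:\Phi\to c_*\Psi u^*),
\]
with $u$ and $c$ geometric morphisms. In particular, $\Map_{\bS}(\Gl(\Psi),\bG)$ is equivalent to the set $\Gamma\Psi(2)$, naturally in $\Psi$.
\end{lemma}

\begin{proof}
A morphism over $\bS$ restricts to morphisms $u$ and $c$ between the open and the closed parts. Its inverse image therefore has the form $(C,U,t)\mapsto(c^*C,u^*U,t')$. Its values on the objects $(\Phi U,U,1)$ give a transformation $\bar\beta:c^*\Phi\to\Psi u^*$. Functoriality with respect to $(t,1):(C,U,t)\to(\Phi U,U,1)$ forces $t'=\bar\beta_U\circ c^*t$. Conversely, for any $\bar\beta$ this formula defines a functor preserving colimits and finite limits. The last statement follows from the Yoneda lemma, as $\Set$ is the terminal topos.
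\end{proof}

\section{From geometric morphisms to natural transformations}\label{sec:transformations}

In this section we shall relate a geometric morphism $f$ to its counit $\varepsilon_f$ by means of pushouts and of pullbacks along simple inclusions.

\subsection{Admissible families}

The same argument will be needed for saturated classes, for reflections and for functorial factorizations, so we isolate its hypotheses.

\begin{defn}
An \emph{admissible family} $\sA$ assigns to each topos $\cE$ a class $\sA_{\cE}$ of morphisms in $\Topos/\cE$, invariant under equivalence, in such a way that:
\begin{enumerate}
\item[(A1)] composition with any morphism $\cE\to\cE'$ sends $\sA_{\cE}$ into $\sA_{\cE'}$;
\item[(A2)] $\sA_{\cE}$ is closed under pushout along arbitrary morphisms of $\Topos/\cE$;
\item[(A3)] base change along any simple inclusion $\cE'\to\cE$ sends $\sA_{\cE}$ into $\sA_{\cE'}$.
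\end{enumerate}
We denote by $\sW(\sA)$ the class of transformations $\alpha$, in any of the categories $\Lex(\cU,\cC)$, such that $\Gl(\alpha)\in\sA_{\bS}$.
\end{defn}

\begin{prop}\label{prop:whiskering}
Let $\sA$ be an admissible family.
\begin{enumerate}[(i)]
\item The class $\sW(\sA)$ is closed under whiskering. That is, if $\alpha\in\sW(\sA)$ and $\Lambda$ is an accessible left exact functor between toposes, then $\alpha\Lambda$ and $\Lambda\alpha$ lie in $\sW(\sA)$ whenever they are defined.
\item If $f\in\sA_{\Set}$ then $\varepsilon_f\in\sW(\sA)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\Phi\in\Lex(\cU,\cC)$ and $\Lambda\in\Lex(\cV,\cU)$, let $\Gl(\Phi,\Lambda)$ be the pushout of the open inclusion $\cU\to\Gl(\Phi)$ and the closed inclusion $\cU\to\Gl(\Lambda)$. Its objects are the triples $(C,U,V)$ equipped with arrows $C\to\Phi U$ and $U\to\Lambda V$. The subterminal objects $P_0=(0,0,1)$ and $P_1=(0,1,1)$ make it a topos over $\bT=\Gl(I,I)$, the classifying topos for pairs of subterminal objects $P_0\leq P_1$.

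Consider the functor $\Gl(\Phi,\Lambda)\to\Gl(\Phi\Lambda)$ which sends such a triple to the composite $C\to\Phi U\to\Phi\Lambda V$. It is left exact, and has the full and faithful right adjoint $(C,V)\mapsto(C,\Lambda V,V)$. It inverts a monomorphism precisely when the first and third components of the latter are invertible, which is condition \eqref{eq:dense}. Therefore
\begin{equation}\label{eq:composite}
\Gl(\Phi,\Lambda)[P_0=P_1]\simeq\Gl(\Phi\Lambda).
\end{equation}
In other words, $\Gl(\Phi\Lambda)$ is the base change of $\Gl(\Phi,\Lambda)$ along the simple inclusion $\bS\simeq\bT[P_0=P_1]\to\bT$.

(i) Let $\alpha:\Phi\to\Psi$ lie in $\sW(\sA)$. By pasting of pushouts, the square
\[
\begin{tikzcd}
\Gl(\Psi)\ar[r]\ar[d,"{\Gl(\alpha)}"'] & {\Gl(\Psi,\Lambda)}\ar[d]\\
\Gl(\Phi)\ar[r] & {\Gl(\Phi,\Lambda)}
\end{tikzcd}
\]
is a pushout. It lies over $\bT$, and $\Gl(\Phi)\to\bT$ factors through the structure morphism $\Gl(\Phi)\to\bS$. So its left side is in $\sA_{\bT}$ by (A1), and its right side is in $\sA_{\bT}$ by (A2). By \eqref{eq:composite}, the base change of the right side to $\bT[P_0=P_1]$ is $\Gl(\alpha\Lambda)$. Thus $\alpha\Lambda\in\sW(\sA)$ by (A3). For whiskering on the other side, apply the same argument to $\Gl(\Lambda,\Psi)\to\Gl(\Lambda,\Phi)$.

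(ii) Let $f:\cF\to\cE$ lie in $\sA_{\Set}$. The objects of $\Gl(1_{\cF},1_{\cF})$ are the diagrams $A_0\to A_1\to A_2$ in $\cF$. Taking $A_1$ is the inverse image of a morphism $\cF\to\Gl(1_{\cF},1_{\cF})$. The pushout of $f$ along this morphism is the category of diagrams $A_0\to f^*X\to A_2$ with $X\in\cE$. By adjunction, this category is $\Gl(f^*,f_*)$.

The composite $\cE\to\Gl(f^*,f_*)\to\bT$ factors through $\Set$. Hence, by (A1) and (A2), the morphism $\Gl(1_{\cF},1_{\cF})\to\Gl(f^*,f_*)$ is in $\sA_{\bT}$. By \eqref{eq:composite}, its base change to $\bT[P_0=P_1]$ is a morphism $\Gl(1_{\cF})\to\Gl(f^*f_*)$. Its inverse image sends $A_0\to f^*f_*A_2$ to the composite $A_0\to f^*f_*A_2\to A_2$. So it is $\Gl(\varepsilon_f)$, and we conclude by (A3).
\end{proof}

\subsection{Recovering a surjection from its counit}

\begin{prop}\label{prop:recover}
Every connected morphism $f$ is a pushout of $\Gl(\varepsilon_f)$. Every surjection is a composite of two pushouts of morphisms of the form $\Gl(\alpha)$.
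\end{prop}

\begin{proof}
Let $f:\cF\to\cE$ be a surjection, and put $G=f^*f_*$ and $\varepsilon=\varepsilon_f$. Let $\cF\to\cF'$ be the pushout of $\Gl(\varepsilon)$ along the morphism $\Gl(1_{\cF})\to\cF$ with inverse image $A\mapsto(A,A,1_A)$. Then $\cF'$ is the category of pairs $(A,s:A\to GA)$ with $\varepsilon_As=1_A$, and the inverse image $\cF'\to\cF$ forgets $s$.

Since $f^*$ is comonadic, $\cE$ is equivalent to the full subcategory of $\cF'$ on the coalgebras for $G$. Its inclusion preserves colimits and finite limits, because $f^*$ does and the forgetful functor $\cF'\to\cF$ reflects them. So $f$ is the composite of $\cF\to\cF'$ with a connected morphism $\cF'\to\cE$.

If $f$ is itself connected then $G$ is idempotent, so $\varepsilon G=G\varepsilon$. For $(A,s)$ in $\cF'$ we then have
\[
s\circ\varepsilon_A=\varepsilon_{GA}\circ Gs=G(\varepsilon_A\circ s)=1_{GA}.
\]
Thus $s=\varepsilon_A^{-1}$, and $\cF'\simeq\cE$. This proves the first statement. The second follows by applying the first to $\cF'\to\cE$.
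\end{proof}

\subsection{Monomorphisms of left exact functors}

We first note that if $\Phi\subseteq\Psi$ are in $\Lex(\cU,\Set)$ and $m:A\rightarrowtail B$ is a monomorphism in $\cU$, then for every $x\in\Psi A$
\begin{equation}\label{eq:cartesian}
\Psi(m)(x)\in\Phi B\quad\Longrightarrow\quad x\in\Phi A .
\end{equation}
Indeed, $m$ is an equalizer, and both functors preserve it.

Present a topos $\cC$ as a subtopos of a presheaf topos $[\cD\op,\Set]$, with associated sheaf functor $a$. For $d\in\cD$, let $r_d:\Set\to[\cD\op,\Set]$ be right adjoint to the evaluation functor $\ev_d$. We shall say that a functor $\Xi\in\Lex(\cU,\cC)$ is \emph{coinduced} if, for some such presentation,
\[
\Xi=a\prod_{d\in\cD}r_d\,\Xi_d\qquad\text{with }\Xi_d\in\Lex(\cU,\Set).
\]

\begin{lemma}\label{lem:coinduced}
\leavevmode
\begin{enumerate}[(i)]
\item Every $\Phi\in\Lex(\cU,\cC)$ admits a monic transformation to a coinduced functor.
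\item Every object of a topos $\cC$ is a subobject of $\Lambda(2)$ for some $\Lambda\in\Lex(\Set,\cC)$. Consequently it is an equalizer of two arrows between objects of this form.
\item Every monic $\alpha:\Phi\to\Psi$ in $\Lex(\cU,\cC)$ is a pullback of the diagonal $\Xi\to\Xi\times\Xi$ of a coinduced functor.
\end{enumerate}
\end{lemma}

\begin{proof}
For every presheaf $A$, the canonical arrow $A\to\prod_d r_d(A(d))$ is monic. Taking $\Xi_d=\ev_d\Phi$ gives (i). For (ii), choose a set $K$ such that every $A(d)$ embeds in $2^K$, and put $\Lambda(X)=a\prod_d r_d(X^K)$. The second assertion of (ii) follows because monomorphisms in a topos are regular.

For (iii), we must exhibit $\alpha$ as the equalizer of two transformations $\Psi\rightrightarrows\Xi$. Suppose first that $\cC=\Set$; this case is essentially the regularity of a category of pro-objects (cf.\ \cite{Barr}). Regard $\Phi$ as a subfunctor of $\Psi$. Choose $\kappa$ such that $\cU$ is locally $\kappa$-presentable and both functors preserve $\kappa$-filtered colimits. Let $\cU_0$ be an essentially small full subcategory which contains the $\kappa$-presentable objects and is closed under finite limits and subobjects. Then $\Phi$ and $\Psi$ are the left Kan extensions of their restrictions to $\cU_0$.

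Let $\cJ$ be the category of pairs $(e:A\to B,\ x\in\Psi A)$ with $e$ in $\cU_0$ and $\Psi(e)(x)\in\Phi B$. It is the category of elements of a left exact functor on the arrow category of $\cU_0$, so it is cofiltered. The functor $(e,x)\mapsto(A,x)$ from $\cJ$ to the category of elements of $\Psi|_{\cU_0}$ has the right adjoint $(A,x)\mapsto(A\to1,x)$, and hence is initial. Therefore $\Psi=\colim_{\cJ\op}h^A$. Put
\[
\Xi=\colim_{\cJ\op}h^{A\times_BA}\in\Lex(\cU,\Set).
\]
The two projections induce transformations $\Psi\rightrightarrows\Xi$. Since filtered colimits commute with equalizers, their equalizer is $\colim_{\cJ\op}h^{\im(e)}$. This subfunctor of $\Psi$ is contained in $\Phi$, because the image of $x$ in $\Psi(\im(e))$ lies in $\Phi(\im(e))$ by \eqref{eq:cartesian}. It contains $\Phi$, as one sees from the objects $(1_A,x)$ of $\cJ$ with $x\in\Phi A$.

In general, write each $\ev_d\alpha$ as the equalizer of a pair $\ev_d\Psi\rightrightarrows\Xi_d$. The transposes form a pair $\Psi\rightrightarrows\prod_d r_d\Xi_d$ of transformations of presheaf-valued functors. A section of $\Psi U$ is equalized by this pair if and only if all its restrictions lie in $\Phi U$, that is, if and only if it lies in $\Phi U$. Applying $a$ gives the result.
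\end{proof}

\section{The generic hyperconnected morphism}\label{sec:generic}

We shall now see that the morphism $\theta:\bG\to\bS$ generates all the hyperconnected morphisms in two steps.

\begin{lemma}\label{lem:pullbacktheta}
For every $\Xi\in\Lex(\cU,\cC)$, the morphism $\Gl(\Xi\times\Xi)\to\Gl(\Xi)$ induced by the diagonal is the pullback of $\theta$ along $\Gl(\Xi)\to\bS$.
\end{lemma}

\begin{proof}
The global element $(0,1)$ of $\Xi(2)\times\Xi(2)$ defines a morphism $\Gl(\Xi\times\Xi)\to\bG$ over $\bS$. By Lemma \ref{lem:morphisms}, it suffices to show that for every $\Psi\in\Lex(\cU,\cC)$ the map
\[
\Hom(\Xi\times\Xi,\Psi)\to\Hom(\Xi,\Psi)\times\Gamma\Psi(2),\qquad
\gamma\mapsto\big(x\mapsto\gamma(x,x),\ \gamma_2(0,1)\big)
\]
is bijective.

Let $k:2\times A\times A\to A$ be the natural arrow in $\cU$ given by $k(0,x,y)=x$ and $k(1,x,y)=y$. It satisfies $k(b,x,x)=x$ and, for $A=2$, $k(b,0,1)=b$. We also write $k$ for its image under any left exact functor. These images satisfy the same equations, and natural transformations commute with them and with the constants $0$ and $1$.

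Given $\beta:\Xi\to\Psi$ and $b\in\Gamma\Psi(2)$, the formula $\gamma(x,y)=k(b,\beta x,\beta y)$ therefore defines a preimage of $(\beta,b)$. It is the only one, because the equation $(x,y)=k\big((0,1),(x,x),(y,y)\big)$ holds for the functor $\Xi\times\Xi$.
\end{proof}

\begin{thm}\label{thm:generic}
A geometric morphism is hyperconnected if and only if it is a pushout of a pullback of $\theta:\bG\to\bS$.
\end{thm}

\begin{proof}
The condition is sufficient, as hyperconnected morphisms are stable under pullback and pushout. Conversely, let $f$ be hyperconnected. By Proposition \ref{prop:recover}, $f$ is a pushout of $\Gl(\varepsilon_f)$. Since $\varepsilon_f$ is monic, it is a pullback of a diagonal $\Xi\to\Xi\times\Xi$ by Lemma \ref{lem:coinduced}(iii). So $\Gl(\varepsilon_f)$, and with it $f$, is a pushout of $\Gl(\Xi\times\Xi)\to\Gl(\Xi)$. This last morphism is a pullback of $\theta$ by Lemma \ref{lem:pullbacktheta}.
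\end{proof}

Let $\sigma:\Set+\Set\to\bS$ be the morphism given by the two points of $\bS$.

\begin{cor}\label{cor:lifting}
A geometric morphism is localic if and only if it is right orthogonal to all pullbacks of $\theta$. It is an inclusion if and only if it is right orthogonal to all pullbacks of $\sigma$.
\end{cor}

\begin{proof}
The class of morphisms left orthogonal to a given morphism is saturated, so the first statement follows from Theorem \ref{thm:generic}. The pullbacks of $\sigma$ are the surjections $\cC+\cU\to\Gl(\Phi)$. A saturated class which contains them contains every $\Gl(\alpha)$ by cancellation, and hence every surjection by Proposition \ref{prop:recover}.
\end{proof}

\begin{remark}
Saadia and Yuksel \cite{SY} relate localic morphisms and inclusions to faithful and fully faithful functors between virtual ultracategories of points. Corollary \ref{cor:lifting} is a criterion in the same spirit which does not refer to points.
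\end{remark}

\section{Locally stable saturated classes}\label{sec:saturated}

\begin{thm}\label{thm:saturated}
Let $\sL$ be a locally stable saturated class of geometric morphisms. Then exactly one of the following holds:
\begin{enumerate}[(i)]
\item $\sL$ is the class of equivalences;
\item $\sL$ is the class of hyperconnected morphisms;
\item $\sL$ contains all surjections.
\end{enumerate}
In case (iii), if $\sL$ does not contain $\zero\to\Set$, then it is the class of surjections. If instead $\sL$ is stable under pullback along all inclusions, then in case (iii) it is the class of all morphisms.
\end{thm}

\begin{proof}
Let $\sA_{\cE}$ consist of the morphisms over $\cE$ which lie in $\sL$. This is an admissible family, and we put $\sW=\sW(\sA)$. By Proposition \ref{prop:whiskering}, $\sW$ is closed under whiskering. Since $\sL$ is saturated and $\Gl$ sends limits to colimits, $\sW$ contains the isomorphisms and is closed under composition, pullback and small products. It also satisfies cancellation, in the following form: if $\beta$ and $\beta\alpha$ are in $\sW$ then so is $\alpha$.

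\medskip\noindent
\emph{Step 1. If $\sW$ contains a non-invertible transformation, then $\delta\in\sW$.}

Let $\alpha:\Phi\to\Psi$ be such a transformation. After whiskering with a suitable representable functor, we may suppose that it belongs to $\Lex(\cU,\Set)$. We may also suppose it monic. Indeed, if it is not, then the diagonal $\Phi\to\Phi\times_\Psi\Phi$ is monic and not invertible, and it lies in $\sW$ because it is a section of a pullback of $\alpha$.

Choose $x\in\Psi A\setminus\Phi A$. By Lemma \ref{lem:coinduced}(ii) there is a monomorphism $m:A\rightarrowtail\Lambda(2)$ with $\Lambda\in\Lex(\Set,\cU)$. By \eqref{eq:cartesian}, $\Psi(m)(x)$ does not lie in $\Phi\Lambda(2)$. Pull back $\alpha\Lambda$ along the transformation $h^2\to\Psi\Lambda$ corresponding to this element. We obtain a left exact subfunctor $H\subseteq h^2$ whose inclusion is in $\sW$, with $(0,1)\notin H(2)$.

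Any pair of distinct elements of a set $X$ is sent to $(0,1)$ by some map $X\to2$, so $H(X)$ contains no such pair. On the other hand, $H(X)$ contains the diagonal of $X$, because $H(1)=1$. Hence the inclusion of $H$ is $\delta$.

\medskip\noindent
\emph{Step 2. If $\delta\in\sW$, then every monic transformation is in $\sW$.}

The diagonal of a coinduced functor $a\prod_d r_d\Xi_d$ is $a\prod_d r_d\,\delta\,\Xi_d$. It is obtained from $\delta$ by whiskering and products, so it lies in $\sW$. Now apply Lemma \ref{lem:coinduced}(iii).

\medskip\noindent
\emph{Step 3. If $\sW$ contains a non-monic transformation, then every transformation is in $\sW$.}

By Steps 1 and 2, $\sW$ contains the monic transformations. As before, we may take the given $\alpha:\Phi\to\Psi$ in $\Lex(\cU,\Set)$. Choose $x\neq x'$ in $\Phi A$ with $\alpha x=\alpha x'$, and consider the object $Z=(1,A\times A,(x,x'))$ of $\Gl(\Phi)$.

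Put $\cU'=\cU/(A\times A)$. Then $\Gl(\Phi)/Z\simeq\Gl(\Phi')$, where $\Phi'\in\Lex(\cU',\Set)$ sends $U\to A\times A$ to the fibre of $\Phi U\to\Phi A\times\Phi A$ over $(x,x')$. Define $\Psi'$ in the same way from $(\alpha x,\alpha x')$. The pullback of $\Gl(\alpha)$ along the \'etale morphism determined by $Z$ is $\Gl(\alpha')$, where $\alpha':\Phi'\to\Psi'$ is induced by $\alpha$. So $\alpha'\in\sW$.

The diagonal of $A$ is a subterminal object $D$ of $\cU'$ with $\Phi'D=\emptyset$ and $\Psi'D=1$. Let $\Lambda:\Set\to\cU'$ be the constant sheaf functor of the closed complement of $D$, followed by the direct image of its inclusion. Then $\Lambda(\emptyset)=D$. For every set $X$ we get
\[
\Psi'\Lambda(X)\cong\Psi'\Lambda(X)\times\Psi'\Lambda(\emptyset)\cong\Psi'\Lambda(X\times\emptyset)=1.
\]
Thus, putting $H=\Phi'\Lambda$, the transformation $H\to1$ is in $\sW$, and $H(\emptyset)=\emptyset$. The unique transformation $I=h^1\to H$ is monic, since $H$ preserves the empty equalizer of two distinct elements of a set. So the composite $I\to1$ is in $\sW$.

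By whiskering and products, $\Xi\to1$ is in $\sW$ for every coinduced $\Xi$. By Lemma \ref{lem:coinduced}(i), the same then holds for every accessible left exact functor between toposes. By cancellation, every transformation is in $\sW$.

\medskip\noindent
\emph{Step 4. The trichotomy.}

We have shown that $\sW$ consists of the isomorphisms, of the monic transformations, or of all transformations. In the last case $\sL$ contains all surjections, by Proposition \ref{prop:recover}.

Suppose that some $f\in\sL$ is not a surjection. Then $f^*$ inverts a non-invertible monomorphism $m$. Pulling $f$ back to the non-degenerate topos $\cZ=\cZ(m)$, we find that
\begin{equation}\label{eq:empty}
(\zero\to\cZ)\in\sL .
\end{equation}
Then $\zero\to\cZ+\cZ$ is in $\sL$, and by cancellation so is the codiagonal $\cZ+\cZ\to\cZ$. The counit of the codiagonal at the object $(1,2)$ is $(2,2)\to(1,2)$, which is not monic. By Proposition \ref{prop:whiskering}(ii), we are again in the last case.

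In the first two cases, therefore, every $f\in\sL$ is a surjection with $\varepsilon_f\in\sW$. If $\sW$ consists of the isomorphisms, $f$ is also an inclusion, and so an equivalence. If $\sW$ consists of the monic transformations, $f$ is hyperconnected. In this case every hyperconnected morphism lies in $\sL$, by Proposition \ref{prop:recover}. The three alternatives of the theorem exclude one another, as $\theta$ and $\sigma$ show.

\medskip\noindent
\emph{Step 5. The two final assertions.}

Let $\sL$ contain all surjections. If it contains any other morphism, then \eqref{eq:empty} holds for some non-degenerate $\cZ$. Composing with the surjection $\cZ\to\Set$ shows that $\zero\to\Set$ is in $\sL$.

Now suppose that $\sL$ is stable under pullback along all inclusions. Let $\cE$ be the topos of sequences of sets $X_0\to X_1\to\cdots$. The points $\ev_n$ give a surjection $\Set/\mathbb N\to\cE$. The colimit functor is the inverse image of an inclusion $\Set\to\cE$. No point $\ev_n$ factors through this inclusion, since the subterminal sequence supported on the integers greater than $n$ has colimit $1$. As every non-degenerate subtopos of $\Set/\mathbb N$ contains one of its points, the pullback of the surjection along the inclusion is $\zero\to\Set$. This morphism therefore lies in $\sL$.

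Every presheaf topos receives a surjection from a coproduct of copies of $\Set$, so $\zero\to[\cD\op,\Set]$ is in $\sL$ for every small $\cD$. Pulling back along inclusions, we see that $\zero\to\cF$ is in $\sL$ for every topos $\cF$. By cancellation, $\sL$ contains every morphism.
\end{proof}

The classes which occur are all left classes of factorization systems, with the stability properties recalled in section \ref{sec:preliminaries}. We thus obtain the theorem announced in the introduction.

\begin{cor}\label{cor:systems}
\leavevmode
\begin{enumerate}[(i)]
\item There are exactly three pullback-stable factorization systems on $\Topos$: (equivalences, all morphisms), (hyperconnected, localic) and (all morphisms, equivalences).
\item There are exactly three factorization systems on $\Topos$ whose left class is locally stable and does not contain $\zero\to\Set$: (equivalences, all morphisms), (hyperconnected, localic) and (surjections, inclusions).\qed
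\end{enumerate}
\end{cor}

\begin{remarks}
Both halves of local stability are needed in Theorem \ref{thm:saturated}.
\begin{enumerate}[(a)]
\item Connected morphisms form a saturated class, since full and faithful functors are closed under limits. This class is stable under pullback along \'etale morphisms and along closed inclusions. It contains $\bS\to\Set$ but not $\sigma$, so it satisfies none of (i)--(iii). Thus open and closed inclusions taken separately do not suffice.
\item The surjections which induce a bijection on subterminal objects also form a saturated class. It is stable under pullback along simple inclusions, since the subterminal objects of $\cE[P_0=P_1]$ are the $P\leq1$ in $\cE$ with $P=(P_0\Rightarrow P)\wedge(P_1\vee P)$. It contains the canonical point of the topos of $G$-sets for every group $G$, but not $\sigma$. Thus \'etale morphisms cannot be omitted.
\end{enumerate}
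\end{remarks}

\section{Reflections of relative toposes}\label{sec:reflections}

The right class of a factorization system is closed under composition. In this section we shall remove this requirement.

\begin{defn}
Let $\sR$ be a class of geometric morphisms, invariant under equivalence and stable under pullback. Let $\sR_{\cE}$ be the corresponding full sub-$2$-category of $\Topos/\cE$.
\begin{enumerate}[(a)]
\item A morphism $\cX\to\cY$ over $\cE$ is an \emph{$\sR$-equivalence over $\cE$} if $\Map_{\cE}(\cY,\cF)\to\Map_{\cE}(\cX,\cF)$ is an equivalence for every $\cF\in\sR_{\cE}$.
\item The class $\sR$ defines a \emph{relative reflection} $\rho$ if every topos $\cX$ over every base $\cE$ admits an $\sR$-equivalence $\eta_{\cX}:\cX\to\rho_{\cE}\cX$ over $\cE$ with $\rho_{\cE}\cX\in\sR_{\cE}$.
\item The reflection \emph{commutes with base change along} $g:\cE'\to\cE$ if pullback along $g$ sends each unit $\eta_{\cX}$ to an $\sR$-equivalence over $\cE'$. Equivalently, it preserves all $\sR$-equivalences.
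\end{enumerate}
\end{defn}

We shall use two formal consequences of the universal property. If $\eta_{\cX}$ has a retraction over $\cE$, then it is an equivalence. If $\eta_{\cX}$ factors, over $\cE$, through the terminal object $\cE$, then $\rho_{\cE}\cX\simeq\cE$; in particular $\rho_{\cE}\cE\simeq\cE$. In both cases one obtains an endomorphism of $\rho_{\cE}\cX$ whose composite with $\eta_{\cX}$ is isomorphic to $\eta_{\cX}$, and which is therefore isomorphic to the identity.

The next two lemmas allow us to use $\bG$ as a test object.

\begin{lemma}\label{lem:dichotomy}
Let $\eta:\bG\to\cX$ be a morphism over $\bS$, where the open and the closed part of $\cX$ are both equivalent to $\Set$. Then, over $\bS$, either $\eta$ has a retraction or it factors through $\theta$.
\end{lemma}

\begin{proof}
We have $\cX\simeq\Gl(\Phi)$ with $\Phi\in\Lex(\Set,\Set)$. By Lemma \ref{lem:morphisms}, $\eta=\Gl(\beta)$ for some $\beta:\Phi\to h^2$. If $\beta$ factors through $\delta$, then $\eta$ factors through $\theta$. Otherwise the image of $\beta$ contains a pair of distinct elements, and hence contains $(0,1)\in h^2(2)$. By the Yoneda lemma $\beta$ then has a section, which induces a retraction of $\eta$.
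\end{proof}

\begin{lemma}\label{lem:test}
Let $\sA$ be an admissible family. Suppose that, for every $\cX\to\cY$ in $\sA_{\bS}$, the map of sets $\Map_{\bS}(\cY,\bG)\to\Map_{\bS}(\cX,\bG)$ is bijective (resp.\ surjective). Then every transformation (resp.\ every monic transformation) in $\sW(\sA)$ is invertible.
\end{lemma}

\begin{proof}
Let $\alpha\in\sW(\sA)$ belong to $\Lex(\cU,\cC)$. For all $C\in\cC$ and $\Lambda\in\Lex(\Set,\cU)$, the transformation $h^C\alpha\Lambda$ is in $\sW(\sA)$ by Proposition \ref{prop:whiskering}. By Lemma \ref{lem:morphisms}, its component at $2$ is bijective (resp.\ surjective). In either case of the statement, it follows that $\alpha_{\Lambda(2)}$ is invertible. By Lemma \ref{lem:coinduced}(ii) and left exactness, so is every component of $\alpha$.
\end{proof}

\begin{thm}\label{thm:reflections}
Let $\rho$ be a relative reflection which commutes with base change along \'etale morphisms and simple inclusions. Then one of the following holds:
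\begin{enumerate}[(i)]
\item $\rho$ is the identity;
\item $\rho$ is the localic reflection;
\item for every $f:\cF\to\cE$, the reflection $\rho_{\cE}\cF$ is a subtopos of $\cE$, namely the union of $\rho_{\cE}\zero$ and the image of $f$.
\end{enumerate}
In case (iii), if $\rho_{\Set}\zero=\zero$, then $\rho_{\cE}\cF$ is always the image of $f$. If instead $\rho$ commutes with base change along all inclusions, then in case (iii) $\rho_{\cE}\cF$ is always $\cE$.
\end{thm}

\begin{proof}
The $\sR$-equivalences form an admissible family $\sA$. Indeed, (A1) holds because $\sR$ is stable under pullback, (A2) is immediate from the definition, and (A3) holds by hypothesis.

Let $\sL={}^{\perp}\sR$. Since $\sR$ is stable under pullback, a morphism $\cX\to\cY$ is in $\sL$ if and only if it is an $\sR$-equivalence over $\cY$. So $\sL$ is a locally stable saturated class. We consider the three cases of Theorem \ref{thm:saturated}.

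\medskip
(i) Suppose that $\sL$ consists of the equivalences. By base change along the open and the closed point of $\bS$, both parts of $\rho_{\bS}\bG$ are $\rho_{\Set}\Set\simeq\Set$. The unit $\eta_{\bG}$ cannot factor through $\theta$, since that would give $\theta\in\sL$. By Lemma \ref{lem:dichotomy} it has a retraction, so $\bG\in\sR_{\bS}$. By Lemma \ref{lem:test}, $\sW(\sA)$ consists of isomorphisms. By Proposition \ref{prop:whiskering}(ii), every $\sR$-equivalence over $\Set$ is therefore an inclusion.

Let $\cO$ be the object classifier, with generic object $O$. Since $\eta=\eta_{\cO}$ is an inclusion, we have $\eta^*\eta_*O\cong O$. So the object $\eta_*O$ is classified by a retraction of $\eta$, and $\cO\in\sR_{\Set}$.

Now let $u:\cX\to\cY$ be an $\sR$-equivalence over any base. It is one over $\Set$. Hence it is an inclusion and, as $\cO\in\sR_{\Set}$, the functor $u^*$ is injective on isomorphism classes of objects. From $u^*u_*u^*Y\cong u^*Y$ we get $u_*u^*Y\cong Y$ for every $Y\in\cY$. So $u_*$ is essentially surjective, and $u$ is an equivalence. In particular all the units are equivalences.

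\medskip
(ii) Suppose that $\sL$ consists of the hyperconnected morphisms. Then every morphism in $\sR$ is localic. The unit $\bS\to\rho_{\Set}\bS$ is a map of locales. It cannot factor through $\Set$, since $\bS\to\Set$ is not in $\sL$. So some open of $\rho_{\Set}\bS$ pulls back to the generic open of $\bS$. This open is classified by a retraction of the unit, whence $\bS\in\sR_{\Set}$.

Let $f:\cF\to\cE$ be localic, and let $g:\rho_{\cE}\cF\to\cE$ be its reflection. For each $A\in\cE$, the base change of $\eta_{\cF}$ to $\cE/A$ is an $\sR$-equivalence over $\cE/A$, and so over $\Set$. Taking morphisms into $\bS$, we find that
\[
L_g(A)=\Sub(g^*A)\longrightarrow\Sub(f^*A)=L_f(A)
\]
is bijective. Thus $\eta_{\cF}$ induces an isomorphism of internal locales. By the equivalence between localic morphisms to $\cE$ and internal locales in $\cE$ (\cite{JohnstoneI}, \cite[Proposition 4.2]{Caramello}), $\eta_{\cF}$ is an equivalence. So $\sR$ is the class of all localic morphisms.

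\medskip
(iii) Suppose that $\sL$ contains the surjections. Then every morphism in $\sR$ is an inclusion. So $\rho_{\cE}\cF$ is a subtopos of $\cE$, and it contains both $\rho_{\cE}\zero$ and the image of $f$.

If it were larger than their union, some monomorphism $m$ of $\cE$ would be dense for both of them but not for $\rho_{\cE}\cF$. After base change to $\cZ=\cZ(m)$, the toposes $\cF$ and $\rho_{\cE}\zero$ would become degenerate, while $\rho_{\cE}\cF$ would not. But $\rho$ commutes with this base change, so $\rho_{\cE}\zero$ and $\rho_{\cE}\cF$ would both become $\rho_{\cZ}\zero$. This is a contradiction.

If $\rho_{\Set}\zero=\zero$, then $\zero\in\sR_{\Set}$. Since $\zero\to\rho_{\cE}\zero$ is an $\sR$-equivalence over $\Set$, there is a morphism $\rho_{\cE}\zero\to\zero$, and so $\rho_{\cE}\zero$ is degenerate. Finally, if $\rho$ commutes with base change along all inclusions, then $\sL$ contains every morphism by Theorem \ref{thm:saturated}, and $\sR$ consists of equivalences.
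\end{proof}

\begin{cor}\label{cor:reflections}
There are exactly three relative reflections which commute with arbitrary base change: the identity, the localic reflection, and the reflection onto the base.\qed
\end{cor}

In particular, the localic reflection cannot be followed by any further non-trivial reflection of the same kind.

\begin{cor}
Suppose given, for each topos $\cE$, a replete reflective subcategory of the category of internal locales in $\cE$, such that every base change preserves these subcategories and the units of the reflections. Then either each of them contains all internal locales, or each contains only the terminal one.
\end{cor}

\begin{proof}
Compose the given reflections with the localic reflection and apply Corollary \ref{cor:reflections}.
\end{proof}

\section{Functorial factorizations}\label{sec:functorial}

Some constructions on relative toposes, for instance monads which are not idempotent, do not define reflections. They are nevertheless subject to a similar constraint.

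\begin{defn}
A \emph{functorial factorization} assigns to each geometric morphism $f:\cF\to\cE$ a factorization
\[
\cF\xrightarrow{\ \lambda_f\ }Q(f)\longrightarrow\cE,
\]
functorially with respect to commutative squares. It is \emph{stable} if, whenever $f'$ is the pullback of $f$ along $\cE'\to\cE$, the induced morphism $Q(f')\to Q(f)\times_{\cE}\cE'$ is an equivalence.
\end{defn}

\begin{thm}\label{thm:functorial}
For any stable functorial factorization, one of the following holds:
\begin{enumerate}[(i)]
\item $\lambda_f$ is localic for every $f$;
\item for every $f$, $\lambda_f$ is the hyperconnected part of $f$ followed by a localic morphism.
\end{enumerate}
In particular, the only stable functorial factorizations with all $\lambda_f$ hyperconnected are the trivial one, $Q(f)=\cF$, and the hyperconnected-localic factorization.
\end{thm}

\begin{proof}
Replacing each $\lambda_f$ by its hyperconnected part gives another stable functorial factorization. So we may suppose that every $\lambda_f$ is hyperconnected, and it suffices to prove the last statement.

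Let $\sA_{\cE}$ consist of the morphisms $u:\cX\to\cY$ over $\cE$ such that $\lambda_x$ factors through $u$ over $\cE$, where $x:\cX\to\cE$ is the structure morphism. We check that this is an admissible family. Let $t:\cY\to Q(x)$ be such a factorization.
\begin{itemize}
\item For (A1), given $g:\cE\to\cE'$, compose $t$ with the canonical morphism $Q(x)\to Q(gx)$.
\item For (A2), let $\cX\to\cX'$ be a morphism over $\cE$, and let $x':\cX'\to\cE$ be the structure morphism. The morphisms $\cY\to Q(x)\to Q(x')$ and $\lambda_{x'}$ agree on $\cX$. So they induce the required morphism on the pushout.
\item By stability, $\sA$ is preserved by every base change. In particular (A3) holds.
\end{itemize}
Each $\lambda_f$ belongs to $\sA_{\cE}$, and hence to $\sA_{\Set}$.

If $f$ is an identity, then $\lambda_f$ is connected and has a retraction, so it is an equivalence. By stability, the open and the closed part of $Q(\theta)$ are thus both $\Set$. So Lemma \ref{lem:dichotomy} applies to $\lambda_\theta$.

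Suppose first that $\lambda_\theta$ has a retraction over $\bS$. Let $u:\cX\to\cY$ be in $\sA_{\bS}$. Every morphism $\cX\to\bG$ over $\bS$ then extends along $u$, by means of the composite $\cY\to Q(x)\to Q(\theta)\to\bG$. By Lemma \ref{lem:test}, the monic transformations in $\sW(\sA)$ are invertible. By Proposition \ref{prop:whiskering}(ii), this applies to the counit of every $\lambda_f$. So $\lambda_f$ is a hyperconnected inclusion, that is, an equivalence.

Otherwise $\lambda_\theta$ factors through $\theta$, which means that $\theta\in\sA_{\bS}$. Then every pullback $\cX\to\cY$ of $\theta$ is in $\sA_{\cY}$. By Theorem \ref{thm:generic}, (A1) and (A2), every hyperconnected morphism over $\cE$ is in $\sA_{\cE}$. Apply this to the hyperconnected part $h:\cF\to\cF'$ of $f$. We obtain $t:\cF'\to Q(f)$ over $\cE$ with $th\cong\lambda_f$. The morphism $t$ is hyperconnected by cancellation, and localic because $\cF'\to\cE$ is. Hence it is an equivalence.
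\end{proof}

\begin{remarks}
\leavevmode
\begin{enumerate}[(a)]
\item One might hope for a relative coarse quotient which removes the automorphisms of points, in the spirit of the isotropy quotients of \cite{Henry}, and retains more than the localic reflection. Theorem \ref{thm:functorial} shows that no such construction, defined on all relative toposes, is both functorial and stable. If it collapses the topos of $G$-sets to a point for one non-trivial group $G$, then it factors through the localic reflection of every relative topos.
\item Our results concern constructions defined over all base toposes. On the slice over a fixed topos there can be more of them: for instance, $\Topos/(\Set+\Set)\simeq\Topos\times\Topos$ allows independent choices on the two factors. We also make no claim about higher toposes, since Lemma \ref{lem:coinduced}(ii) fails for objects which are not $0$-truncated.
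\end{enumerate}
\end{remarks}

\end{document}
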